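\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tower}{\mathrm{Tower}}
\newcommand{\setdef}[2]{\left\{ #1 \,:\, #2 \right\}}

\title{Named vertices and\\ definitions with no quantifier alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q_0(n)$ be the least quantifier depth of a first order sentence that has
no quantifier alternation and defines some graph of order $n$ up to
isomorphism. Pikhurko, Spencer, and Verbitsky determined this function
asymptotically. We give a short, self-contained proof of their theorem in the
form
$$
\log^*n-\log^*\log^*n-1\le q_0(n)\le\log^*n+7\qquad\mbox{for all $n$},
$$
where $7$ replaces the original constant $22$. The upper bound rests on one
observation: if each vertex of a graph is singled out by an existential formula
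of depth $d$, then the graph has a definition of depth $d+2$ with no
alternation.
\end{abstract}

\section{Introduction}

How few nested quantifiers does it take to describe a graph on $n$ vertices, if
we may choose the graph but may not alternate the quantifiers? We begin by
making this question precise.

Our formulas are built from the relations $=$ (equality) and $\sim$
(adjacency), the connectives $\wedge,\vee,\neg$, and the quantifiers
$\exists,\forall$, which range over vertices. The \emph{depth} of a formula is
the length of its longest chain of nested quantifiers. A sentence
\emph{defines} a graph $G$ if it is true on $G$ and false on every graph not
isomorphic to $G$. It is \emph{$0$-alternating} if negations apply only to
atomic formulas and no chain of nested quantifiers contains both $\exists$ and
$\forall$. Write $D_0(G)$ for the least depth of a $0$-alternating sentence
defining $G$, and put
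$$
q_0(n)=\min\setdef{D_0(G)}{G\mbox{ has $n$ vertices}}.
$$
A graph of order $n$ can always be defined by saying that some $n$ vertices
induce a copy of it and that there are no $n+1$ distinct vertices. Hence
\begin{equation}\label{eq:trivial}
q_0(n)\le n+1.
\end{equation}

Much better bounds are known; see Pikhurko and Verbitsky~\cite{PV} for a survey.
Kim, Pikhurko, Spencer, and Verbitsky~\cite{KPSV} showed that
$D_0(G)\le(2+o(1))\log_2n$ for almost all graphs of order $n$. Let $\log^*n$ be
the number of times the binary logarithm must be applied to $n$ to obtain a
value at most $1$. Pikhurko, Spencer, and Verbitsky first proved that
$q_0(n)\le2\log^*n+O(1)$ for infinitely many $n$~\cite{PSV06}. They then
obtained the following theorem, with $22$ in place of $7$~\cite{PSV07}.

\begin{theorem}\label{th:main}
Every $n\ge1$ satisfies
$$
\log^*n-\log^*\log^*n-1\le q_0(n)\le\log^*n+7.
$$
\end{theorem}

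The lower bound is stated with $-1$ in the preprint of~\cite{PSV07} and with
$-2$ in the journal version. We prove the stronger form.

The upper bound in~\cite{PSV07} uses graphs assembled by disjoint unions and
complementations from small pieces, whose existence is shown by a probabilistic
estimate checked by computer. A long case analysis of the Ehrenfeucht game then
separates such a graph $G$ from every other graph. We replace that analysis by
Lemma~\ref{lm:main}, whose hypothesis concerns $G$ alone: each vertex should be
singled out in $G$ by an existential formula of small depth. This is easy to
arrange by starting with a fixed graph on seven vertices and repeatedly taking
power sets.

Both steps have precursors. The closest is \cite[Lemma~10 of the arXiv
version]{KPSV}, which gives $D_0(G)\le|X|+2$ if $G[X]$ is asymmetric, has no
other induced copy in $G$, and the remaining vertices have distinct
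neighborhoods in $X$. Identifying vertices by their neighbors in a known set is
called \emph{sifting} there. Our point is that sifting can be repeated any
number of times, at the cost of one quantifier each time and with no
alternation. Adding a vertex for every set of old vertices is a familiar device,
and our graphs are a variant of the padding construction described in~\cite{PV}
for unrestricted first order logic.

As in~\cite{PSV07}, the lower bound is not special to undirected graphs. For a
digraph, with loops allowed, read $x\sim y$ as ``$(x,y)$ is an arc'' and define
$D_0$ by comparison with all other digraphs.

\begin{theorem}\label{th:lower}
If $G$ is a graph or a digraph of order $n$, then
$$
D_0(G)\ge\log^*n-\log^*\log^*n-1.
$$
\end{theorem}

In~\cite{PSV07} this is deduced from a bound on the length of defining sentences
in terms of their depth, followed by the classical small model argument for
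$\exists^*\forall^*$-sentences. We neither use nor reprove the length bound.
Instead, we combine the small model argument directly with the standard count
of types (see Spencer~\cite[Section~2.2]{Spe}). All that we need is proved
below.

\section{Definitions}

Graphs and digraphs are finite and have at least one vertex. Let $\tower(0)=1$
and $\tower(i+1)=2^{\tower(i)}$. Then $\log^*n$ is the least $i\ge0$ with
$n\le\tower(i)$. In particular, $\log^*$ is non-decreasing and
$\log^*(2^x)\le1+\log^*x$.

Negations are always understood to be moved inward to the atomic formulas,
which does not change the depth. Bound variables are renamed when necessary. A
formula is \emph{existential} if it contains no $\forall$, and \emph{universal}
if it contains no $\exists$. Thus the negation of an existential formula is
universal. We write $G\models\phi(\bar u)$ if $\phi$ is true in $G$ of the tuple
$\bar u$. A universal formula that is true of $\bar u$ in $G$ remains true in
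every induced subgraph containing $\bar u$.

For vertices $u,v$ of a graph $G$, let $\rho_{uv}(x,y)$ be the one formula among
$$
x=y,\qquad x\sim y,\qquad \neg(x=y)\wedge\neg(x\sim y)
$$
that is true of $(u,v)$. A \emph{name} of a vertex $v$ in $G$ is an existential
formula $\phi_v(x)$ that is true in $G$ of $v$ and of no other vertex. Nothing
is required of $\phi_v$ in other graphs.

\section{Proof of the Upper Bound in Theorem~\ref{th:main}}

\subsection{Preliminaries}

\begin{lemma}[Main Lemma]\label{lm:main}
If every vertex of a graph $G$ has a name of depth at most $d$, then
$D_0(G)\le d+2$.
\end{lemma}

\begin{proof}
Fix such names $\phi_v$, and let $\Phi$ be the conjunction of the following
three sentences, in which $u$ and $v$ run over $V(G)$:
\begin{align}
&\bigwedge_{v}\exists x\,\phi_v(x),\label{eq:A}\\
&\bigwedge_{u,v}\forall x\,\forall y\,
  \bigl(\neg\phi_u(x)\vee\neg\phi_v(y)\vee\rho_{uv}(x,y)\bigr),\label{eq:B}\\
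&\forall x\,\bigvee_{v}\forall y\,\bigl(\neg\phi_v(y)\vee x=y\bigr).\label{eq:C}
\end{align}
The first is existential and the other two are universal, so $\Phi$ is
$0$-alternating. Its depth is at most $d+2$. All three sentences are true on
$G$, because $\phi_v$ holds there exactly at $v$. (In~\eqref{eq:C}, take $v$ to
be the value of $x$.)

Now let $H\models\Phi$. By~\eqref{eq:A}, for each $v\in V(G)$ we can pick
$h(v)\in V(H)$ with $H\models\phi_v(h(v))$. By~\eqref{eq:B}, the map $h$ is
injective and preserves both adjacency and non-adjacency. By~\eqref{eq:C}, for
each $x\in V(H)$ there is a $v$ such that every vertex of $H$ satisfying
$\phi_v$ equals $x$; in particular, $h(v)=x$. So $h$ is also surjective, and
$H\cong G$.
\end{proof}

The next lemma produces new names from old ones.

\begin{lemma}\label{lm:sift}
Let $X$ be a non-empty set of vertices of $G$, each having a name of depth at
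most $d$. Let $v\notin X$, and suppose that no other vertex outside $X$ has the
same neighbors in $X$ as $v$. Then $v$ has a name of depth at most $d+1$.
\end{lemma}

\begin{proof}
The existential formula
$$
\phi_v(x)=\bigwedge_{u\in X}\exists y\,\bigl(\phi_u(y)\wedge\rho_{vu}(x,y)\bigr)
$$
says in $G$ that $x$ lies outside $X$ and has the same neighbors in $X$ as $v$.
\end{proof}

\subsection{Finishing the Proof}

For $n\le6$ the bound follows from~\eqref{eq:trivial}. Let $n\ge7$ and put
$m=\log^*n$.

Let $F$ consist of a path $c_1c_2c_3c_4c_5$, a vertex $a$ joined to all five
$c_i$, and a vertex $b$ joined to $c_1$ and $c_2$. Every vertex of $F$ lies in a
triangle. Also, $F$ has no non-trivial automorphism. Indeed, $a$ is the only
vertex of degree $5$, the vertex $b$ is its only non-neighbor, and the path
cannot be reversed because $b$ is adjacent to $c_1$ but not to $c_5$.

We attach \emph{layers} to $F$, starting from the independent set
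$L_0=\{c_1,c_3,c_5\}$. Given $L_i$, create one new vertex for each non-empty set
$S\subseteq L_i$, and join it to the vertices of $S$. These new vertices form
$L_{i+1}$. Since $|L_0|=3$ and $|L_{i+1}|=2^{|L_i|}-1$, induction gives
$|L_i|>\tower(i+1)$. In particular, $|L_{m-1}|>n$. List the vertices of $F$,
then those of $L_1$, then those of $L_2$, and so on. Let $G$ be the graph
induced by the first $n$ vertices of the list. It contains $F$ and uses no layer
beyond $L_{m-1}$.

\medskip\noindent\textbf{Claim.}
In $G$, every vertex of $F$ has a name of depth $6$, and for $i\ge1$ every
vertex of $L_i\cap V(G)$ has a name of depth at most $6+i$.

\begin{proof}[Proof of Claim]
All triangles of $G$ lie in $F$. Otherwise, take a vertex of an offending
triangle in the highest possible layer $L_i$, where $i\ge1$. The other two
vertices must lie in $L_{i-1}$, which is an independent set, a contradiction.

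Since every vertex of $F$ lies in a triangle, any embedding of $F$ into $G$ has
image $V(F)$. It is therefore an automorphism of $F$, that is, the identity. So
for $v\in V(F)$, the formula ``there are six more vertices that together with
$x$ induce a copy of $F$, with $x$ in the role of $v$'' is a name of $v$ of
depth~$6$.

We continue by induction on $i\ge1$. Let $v\in L_i\cap V(G)$ and
$X=V(F)\cup L_1\cup\dots\cup L_{i-1}$. The vertices of $X$ have names of depth
at most $5+i$. The vertices of $L_i$ have pairwise distinct non-empty
neighborhoods in $X$, while those of later layers have no neighbors in $X$.
Hence Lemma~\ref{lm:sift} applies to $v$.
\end{proof}

Thus every vertex of $G$ has a name of depth at most $m+5$, and
Lemma~\ref{lm:main} gives $q_0(n)\le D_0(G)\le m+7$. \qed

\section{Lower Bound: Proof of Theorem~\ref{th:lower}}

The argument is the same for graphs and digraphs. Let $V=V(G)$, and let $\Phi$
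be a $0$-alternating sentence of depth $k=D_0(G)\ge1$ that defines $G$. We will
show that $\Phi$ remains true on an induced subgraph whose order is bounded in
terms of $k$.

Define the \emph{type} $\tau(\bar u)$ of a tuple $\bar u\in V^s$, where
$0\le s\le k$, by downward induction on $s$. For $s=k$, it is the set of atomic
formulas in $x_1,\dots,x_k$ that are true of $\bar u$. For $s<k$, put
$$
\tau(\bar u)=\setdef{\tau(\bar u,v)}{v\in V}.
$$
There are $2k^2$ atomic formulas in $x_1,\dots,x_k$. So the $s$-tuples have at
most $p_s$ different types, where
$$
p_k=2^{2k^2}\qquad\mbox{and}\qquad p_s=2^{p_{s+1}}\quad\mbox{for }s<k.
$$

\begin{lemma}\label{lm:types}
Two $s$-tuples of the same type satisfy in $G$ the same formulas
$\phi(x_1,\dots,x_s)$ of depth at most $k-s$.
\end{lemma}

\begin{proof}
For $s=k$ this holds by definition. For $s<k$, each extension of either tuple by
one vertex has the same type as some extension of the other. By downward
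induction, the two tuples agree on atomic formulas and on all formulas
$\exists x_{s+1}\psi$ with $\psi$ of depth at most $k-s-1$. Every $\phi$ in
question is equivalent to a Boolean combination of these.
\end{proof}

\begin{lemma}\label{lm:small}
The sentence $\Phi$ is true on an induced subgraph $H$ of $G$ with at most
$kp_1p_2\cdots p_k$ vertices.
\end{lemma}

\begin{proof}
Mark the empty tuple. Then, for each marked tuple $\bar u$ of length less than
$k$ and each type in $\tau(\bar u)$, mark one extension $(\bar u,v)$ of that
type. At most $p_1\cdots p_k$ tuples of length $k$ get marked. Let $H$ be
induced by their entries. Every marked tuple extends to a marked $k$-tuple, so
it lies in $H$.

Let $\bar u$ be a marked $s$-tuple, and let $\phi(x_1,\dots,x_s)$ be a formula
of depth at most $k-s$ with no $\exists$ in the scope of a $\forall$. We show by
induction on $\phi$ that $G\models\phi(\bar u)$ implies $H\models\phi(\bar u)$.
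This is true for universal $\phi$, since $H$ is an induced subgraph. The steps
for $\wedge$ and $\vee$ are immediate. The only remaining case is
$\phi=\exists x_{s+1}\psi$, where necessarily $s<k$. Take $v$ with
$G\models\psi(\bar u,v)$, and let $(\bar u,v')$ be the marked extension of the
same type as $(\bar u,v)$. Then $G\models\psi(\bar u,v')$ by
Lemma~\ref{lm:types}, and $H\models\psi(\bar u,v')$ by induction. Hence
$H\models\phi(\bar u)$.

The lemma is the case $s=0$, $\phi=\Phi$.
\end{proof}

Since $\Phi$ defines $G$, we have $H\cong G$, and so $n\le kp_1\cdots p_k$. It
remains to estimate this product. We have $k\le p_k$, and
$p_{s+1}^2\le2^{p_{s+1}}=p_s$ because $p_{s+1}\ge4$. Downward induction on $s$
gives $kp_s\cdots p_k\le p_s^2$, so $n\le p_1^2$. Moreover,
$$
p_s^2=2^{2p_{s+1}}\le2^{p_{s+1}^2}\quad\mbox{for }s<k,
\qquad\mbox{and}\qquad
p_k^2=2^{4k^2}\le2^{2^{k+3}}.
$$
Therefore $m=\log^*n$ satisfies
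\begin{equation}\label{eq:m}
m\le(k-1)+\log^*(p_k^2)\le k+1+\log^*(k+3).
\end{equation}
If the theorem failed, we would have $m\ge k+2+\log^*m$. Then $\log^*m\ge1$, so
$m\ge k+3$, and~\eqref{eq:m} would give $m\le k+1+\log^*m$, a contradiction.
This proves Theorem~\ref{th:lower} and completes the proof of
Theorem~\ref{th:main}. \qed

\medskip
The only syntactic property of $\Phi$ used in this section is that no $\exists$
lies in the scope of a $\forall$. So the argument also proves the lower bound
of~\cite{PSV07} for this wider class of sentences, denoted there by
$\Lambda_{1/2}$.

\end{document}
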